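\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Lh}{\mathscr{L}_h}
\newcommand{\Peff}{\mathsf{P}^{\mathsf{eff}}_h}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\spec}{\mathsf{sp}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Ran}{\mathsf{Ran}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\MM}{\mathscr{M}}
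\newcommand{\WW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Magnetic eigenvalue asymptotics by wave packets]{A short proof of the eigenvalue asymptotics for magnetic Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morin, Raymond and V\~u Ng\d{o}c reduced the low-lying spectrum of a planar magnetic Schr\"odinger operator with a complex potential to that of a pseudodifferential operator on the line. We give a short proof of this reduction. A wave packet transform intertwines the two operators up to a small error, and the theorem follows by perturbing a triangular matrix. No microlocal cutoff, operator-valued calculus or Fredholm theory is needed. The remainder improves from $\OO(h^{5/2-\kappa})$ to $\OO(h^3)$. The subprincipal symbol comes out in closed form, which reveals a term missing from the original formula.
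\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Let $\mathbf{A}:\R^2\to\R^2$ and $V:\R^2\to\C$ be smooth, and let $B=\partial_1A_2-\partial_2A_1$. We are interested in the eigenvalues of
\[
\Lh=(-ih\nabla-\mathbf{A})^2+hV\qquad\text{on }L^2(\R^2)
\]
as $h\to0$. For $V=0$ and $B>0$, the bottom of the spectrum is governed by a one-dimensional operator \cite{HK,RVN}. Morin, Raymond and V\~u Ng\d{o}c \cite{MRV} extended this reduction to complex $V$. They microlocalize the eigenfunctions, truncate the symbol, invert a Grushin problem with operator-valued symbols, count eigenvalues by Fredholm theory and contour integrals, and finally remove the truncation. Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite{BFRV} later replaced the Grushin problem by superadiabatic projectors. Their method also rests on the operator-valued calculus, and its application to $\Lh$ is stated for real $V$.

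Here we write down an integral operator $J:L^2(\R)\to L^2(\R^2)$ which almost intertwines $h^{-1}\Lh$ with the effective operator. Its kernel is found by solving first order linear differential equations in one variable. All the remainders are operators of the same form, with Schwartz profiles, so they are small in norm on the whole of $L^2(\R)$. This is why nothing has to be localized or truncated.

Several ingredients are borrowed. The coordinates $\varphi$, the Gaussian $f$ and the use of Assumption \ref{ass.3} as an accretivity condition come from \cite{MRV}, and the unitary map in Lemma \ref{lem.bounded} is essentially their first conjugation. The factorization \eqref{eq.factor} is that of Aharonov and Casher \cite{AC}. Almost invariant subspaces are a classical device of adiabatic theory \cite{Teufel,BFRV}. Wave packet transforms are used in \cite{CF}; for a constant field, those with Hermite windows are known to parametrize the Landau levels, see \cite{ABGM}. In the converse direction, Faure \cite{Faure} defines a wave packet transform from the first band of a magnetic Laplacian. Finally, second order guiding center Hamiltonians of the type \eqref{eq.mustar} were derived formally in \cite{Maraner,Mueller}.

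\subsection{Main result}

Let $S(1)$ be the space of smooth functions on $\R^2$ which are bounded together with all their derivatives. We put
\[
p=B+V,\qquad A(q)=\int_0^{q_1}B(s,q_2)\,\dd s,\qquad \alpha=\partial_2A,
\]
and we keep the hypotheses of \cite{MRV}.

\begin{assumption}\label{ass.1}
We have $B\geq b_0$ on $\R^2$, for a constant $b_0>0$.
\end{assumption}

\begin{assumption}\label{ass.2}
We have $B,V,\alpha\in S(1)$.
\end{assumption}

\begin{assumption}\label{ass.3}
For some $\omega=u-iv$ with $u>0$ and $v\in\R$, the function $\Re(\omega p)$ attains its infimum at a single point $q_0$, and not at infinity. We set $\mu_0=p(q_0)$.
\end{assumption}

From the last assumption, the proof only uses that $\Re(\omega(p-\mu_0))\geq0$.

The map $\varphi:q\mapsto(\xi,x)=(A(q),q_2)$ is a diffeomorphism of $\R^2$ with Jacobian $B$. Since $\partial_\xi=B^{-1}\partial_1$ and $\partial_x=\partial_2-\alpha B^{-1}\partial_1$, the function $\mathring m=m\circ\varphi^{-1}$ is in $S(1)$ whenever $m$ is. We write $m^w$ for the $h$-Weyl quantization of $\mathring m(\xi,x)$ on $L^2(\R_x)$, and
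\[
\{m,n\}=\partial_\xi m\,\partial_xn-\partial_xm\,\partial_\xi n=B^{-1}(\partial_1m\,\partial_2n-\partial_2m\,\partial_1n).
\]
Let
\begin{equation}\label{eq.mustar}
\mu_\star=\frac14\dive\Big(\frac{\nabla p}{B}\Big)-\frac{(\partial_1p)^2+(\partial_2p)^2}{4B^2}.
\end{equation}
The effective operator is $\Peff=(p+h\mu_1)^w$, where $\mu_1$ is any symbol of the form
\begin{equation}\label{eq.mu1}
\mu_1=\mu_\star+\{p,\theta\}+(p-\mu_0)r+hr'.
\end{equation}
Here $\theta\in S(1)$ is real and independent of $h$, and $r,r'$ stay bounded in $S(1)$ as $h\to0$. The simplest choice is $\mu_1=\mu_\star$. The other terms are allowed so as to include the symbol produced by the Grushin problem of \cite{MRV}, see Proposition \ref{prop.compare}.

\begin{theorem}\label{thm.main}
Suppose that Assumptions \ref{ass.1}, \ref{ass.2} and \ref{ass.3} are satisfied. Fix $0<C<C'$, $c,C_0>0$ and $\kappa\in(0,\frac12)$, and set $\varepsilon=h^{\frac32-\kappa}$. Suppose that, for all small $h$:
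\begin{enumerate}[\rm (a)]
\item the set $\spec(\Peff)\cap D(\mu_0,C'h)$ is made of algebraically simple discrete eigenvalues $\nu_1(h),\dots,\nu_N(h)$, at mutual distances at least $ch$;
\item if $z\in D(\mu_0,Ch)$ and $\mathsf{dist}(z,\spec(\Peff))\geq\varepsilon$, then
\[
\|(z-\Peff)^{-1}\|\leq C_0\,\mathsf{dist}(z,\spec(\Peff))^{-1}.
\]
\end{enumerate}
Let $D_j=D(\nu_j(h),\varepsilon)$. Then the following holds for small $h$.
\begin{enumerate}[\rm (i)]
\item The set $\spec(\Lh)\cap D(\mu_0h,Ch^2)$ is covered by the disjoint discs $hD_1,\dots,hD_N$. In particular it is empty if $N=0$.
\item If $\overline{D_j}\subset D(\mu_0,Ch)$, then $hD_j$ contains exactly one point $\lambda_j(h)$ of $\spec(\Lh)$. It is a discrete eigenvalue of algebraic multiplicity one, and
\[
\lambda_j(h)=h\nu_j(h)+\OO(h^3).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{MRV}, with $\OO(h^3)$ in place of $\OO(h^{5/2-\kappa})$. The statement printed there needs two amendments, which we have made.

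First, it lists $N$ eigenvalues in the smaller disc, although $N$ counts the $\nu_j$ in the larger one. This presupposes that all the $\overline{D_j}$ lie in $D(\mu_0,Ch)$, and the proof in \cite{MRV} does apply (b) on every circle $\partial D_j$. In that situation, (i) and (ii) give exactly the announced list. In general, a disc lying outside $D(\mu_0,Ch)$ plays no role, and a disc meeting its boundary is covered by (ii) as soon as (b) holds with a slightly larger $C$.

Second, in \cite{MRV} the symbol $\mu_1$ is an entry of a parametrix and contains a Poisson bracket term, which is claimed to vanish and is dropped from the final formula. It does not vanish in general. Theorem \ref{thm.main} applies to the symbol of \cite{MRV} with this term kept. Without it the statement is false, see Remark \ref{rem.example}.
\end{remark}

\subsection{An application}

The closed formula \eqref{eq.mustar} determines the constant $c_1$ which is left unspecified in the selfadjoint results of \cite{MRV,BFRV}. For $V=0$ it agrees with \cite{HK}.

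\begin{corollary}\label{cor.well}
Under Assumptions \ref{ass.1}, \ref{ass.2} and \ref{ass.3}, let $V$ be real and $\nabla^2p(q_0)$ be non-degenerate. For fixed $j\geq1$, the $j$-th eigenvalue of $\Lh$ is
\[
\mu_0h+\big((2j-1)c_0+c_1\big)h^2+o(h^2),\qquad
c_0=\frac{\sqrt{\det\nabla^2p(q_0)}}{2B(q_0)},\quad c_1=\frac{\Delta p(q_0)}{4B(q_0)}.
\]
\end{corollary}

\begin{proof}
By the harmonic approximation \cite[Chapter 14]{DS}, for real $m\in S(1)$ the spectrum of $(p+hm)^w$ near its bottom is discrete, and its $j$-th eigenvalue is
\begin{equation}\label{eq.harmonic}
\mu_0+\big((2j-1)c_0+m(q_0)\big)h+o(h).
\end{equation}
Take $m=\mu_\star$, so that $m(q_0)=c_1$, and take large $C<C'$ outside $c_1+c_0\mathbf{Z}$. Then (a) holds, and (b) follows from selfadjointness. Since $\Lh\geq\mu_0h$ by \eqref{eq.factor}, Theorem \ref{thm.main} describes the lowest eigenvalues.
\end{proof}

\subsection{Structure of the article}

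Section \ref{sec.2} introduces the wave packet transforms, Section \ref{sec.3} constructs $J$, and Section \ref{sec.4} concludes the proof of Theorem \ref{thm.main}. Section \ref{sec.5}, on which the proof does not depend, compares \eqref{eq.mu1} with the symbol of \cite{MRV}.

\section{A wave packet transform}\label{sec.2}

We use the notation
\[
\hbar=h^{1/2},\qquad\partial_\pm=\partial_1\pm i\partial_2,\qquad\beta=\partial_+A=B+i\alpha.
\]
For operators between $L^2$ spaces, $\OO(\cdot)$ refers to the norm. The sign $\lesssim$ hides a constant independent of $h$. After a change of gauge, $\mathbf{A}=(0,A)$. With $\DD=i\hbar\partial_++iA/\hbar$ and its formal adjoint $\DD^*=i\hbar\partial_--iA/\hbar$, we have
\begin{equation}\label{eq.factor}
L:=h^{-1}\Lh=H+p,\qquad H=\DD^*\DD,\qquad[\DD,\DD^*]=2B.
\end{equation}
The operator $H$ is essentially selfadjoint on $C_0^\infty(\R^2)$ \cite[Section 1.2]{FH}, so its domain is $\{\psi\in L^2:\DD^*\DD\psi\in L^2\}$.

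We need three basic facts about the scalar Weyl calculus \cite[Theorems 4.16, 4.18, 4.23]{Zworski}. A symbol whose derivatives of all orders are $\OO((1+|X|)^M)$, for a fixed $M$, defines a continuous operator on $\mathscr{S}(\R)$. For $m,n\in S(1)$, we have $m^wn^w=(mn)^w+\OO(h)$, and $m^w=\OO(1)$. Each bound involves finitely many seminorms of the symbols.

A \emph{window} is a smooth function $g(q,t)$ on $\R^2\times\R$ such that every $t^j\partial_t^\ell\partial_q^\gamma g$ is bounded. Windows form a Fr\'echet space $\WW$. For $g\in\WW$ and $w\in L^2(\R)$, let
\[
T_gw(q)=(2\pi\hbar)^{-1/2}\int_\R e^{-iA(q)t/\hbar}\,g(q,t)\,w(q_2+\hbar t)\,\dd t .
\]
Clearly $mT_g=T_{mg}$ for $m\in S(1)$. We denote by $(e_n)_{n\geq0}$ the Hermite basis of $L^2(\R_t)$, and we set $U_n=T_{\sqrt Be_n}$.

\begin{lemma}\label{lem.bounded}
We have $U_\ell^*U_n=\delta_{\ell n}\Id$ and $\sum_n\|U_n^*\psi\|^2=\|\psi\|^2$ for $\psi\in L^2(\R^2)$. Moreover, $\|T_g\|$ is bounded by a seminorm of $g\in\WW$, uniformly in $h$.
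\end{lemma}

\begin{proof}
The function $U_nw$ is obtained from $e_n(t)w(x)$ by three unitary maps of $L^2(\R^2)$: the substitution $x\mapsto x+\hbar t$, the $\hbar$-Fourier transform from $t$ to $\xi$, and $\Psi\mapsto\sqrt B\,\Psi\circ\varphi$. This proves the first two claims. Next, expanding $g(q,\cdot)$ gives
\begin{equation}\label{eq.hermite}
T_g=\sum_nm_nU_n,\qquad m_n=B^{-1/2}\int_\R g\,e_n\,\dd t .
\end{equation}
As $(t^2-\partial_t^2)e_n=(2n+1)e_n$, integration by parts shows that $m_n=\OO(n^{-\infty})$ in $S(1)$, with bounds given by seminorms of $g$. Finally, $\|T_g\|\leq\sum_n\|m_n\|_\infty$.
\end{proof}

We now transfer operators to the window. Let
\[
a=\partial_t+\beta t,\qquad a^*=-\partial_t+\bar\beta t .
\]
Let $\tau$ be the dual variable of $t$, let $\Op_1^w$ be the Weyl quantization in $(t,\tau)$ with parameter $1$, and let $Y=(-\tau,t)$. For $m\in S(1)$, set
\[
m^{(j)}=\frac1{j!}\,\Op_1^w\big(\dd^j\mathring m(\varphi(q))(Y,\dots,Y)\big).
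\]
This is a differential operator in $t$ which preserves $\WW$. It preserves parity in $t$ if $j$ is even, and reverses it if $j$ is odd.

\begin{lemma}\label{lem.calculus}
For $g\in\WW$, $m\in S(1)$ and $M\geq1$,
\begin{gather}
\DD T_g=T_{(a+i\hbar\partial_+)g},\qquad\DD^*T_g=T_{(a^*+i\hbar\partial_-)g},\label{eq.left}\\
T_g\,m^w=\sum_{j<M}\hbar^j\,T_{m^{(j)}g}+\OO(\hbar^M).\label{eq.right}
\end{gather}
The constant in \eqref{eq.right} is at most a seminorm of $m$ times a seminorm of $g$. In particular, $\Ran\,T_g\subset\Dom\,H$, $HT_g=\OO(1)$, and
\begin{equation}\label{eq.commute}
mT_g=T_g\,m^w+\OO(\hbar).
\end{equation}
\end{lemma}

\begin{proof}
By density, it is enough to apply both sides to $w\in\mathscr{S}(\R)$. The operator $i\hbar\partial_+$ multiplies $e^{-iAt/\hbar}$ by $\beta t$, and acts on $w(q_2+\hbar t)$ as $-\partial_t$. After an integration by parts, the latter contribution has window $(\partial_t-iA/\hbar)g$. Adding $iA/\hbar$ gives the first identity in \eqref{eq.left}. The second one is obtained in the same way.

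Let $S_qw(t)=e^{-iA(q)t/\hbar}w(q_2+\hbar t)$. An affine change of variables in the Weyl formula gives
\[
S_q\,m^w=\Op_1^w\big(\mathring m(A(q)+\hbar\tau,q_2+\hbar t)\big)S_q .
\]
Transposing a Weyl operator changes $\tau$ into $-\tau$. Hence $T_g\,m^w$ is exactly the transform with window $\Op_1^w(\mathring m(\varphi(q)+\hbar Y))g$. Expand this symbol by Taylor's formula in $\hbar$. The remainder is $\hbar^M$ times a function whose derivatives of all orders in $(q,t,\tau)$ are $\OO((1+|Y|)^M)$, uniformly for $\hbar\leq1$. The quantization of this function maps $g$ to a bounded family in $\WW$, and Lemma \ref{lem.bounded} gives \eqref{eq.right}.
\end{proof}

\section{The intertwining operator $J$}\label{sec.3}

Let $\theta$ be as in \eqref{eq.mu1}, and let $\mu_\theta=\mu_\star+\{p,\theta\}$.

\begin{proposition}\label{prop.J}
There is a bounded family of windows $g=g_h$ such that $J=T_g$ satisfies, for small $h$,
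\begin{gather}
LJ=J(p+h\mu_\theta)^w+\OO(h^2),\label{eq.inter}\\
J^*J=\Id+\OO(\hbar),\label{eq.isom}\\
\|\psi\|^2\lesssim\langle H\psi,\psi\rangle+\|J^*\psi\|^2\qquad\text{for all }\psi\in\Dom\,H.\label{eq.coercive}
\end{gather}
\end{proposition}

For two windows, we write $(g,g')=\int g\,\overline{g'}\,\dd t\in S(1)$. The leading term of $g_h$ will be
\[
f(q,t)=\pi^{-1/4}B^{3/4}e^{i\theta-\beta t^2/2},\qquad\text{for which}\quad af=0,\quad(f,f)=B .
\]

\begin{lemma}\label{lem.ode}
Let $\phi\in\WW$. The equation $ag=\phi$ has a solution in $\WW$. So has the equation $a^*g=\phi$, provided that $(\phi,f)=0$. If $\phi$ is even or odd in $t$, these solutions can be taken of the opposite parity.
\end{lemma}

\begin{proof}
Take respectively
\[
g=\int_0^te^{\beta(s^2-t^2)/2}\phi(q,s)\,\dd s,\qquad g=\int_t^{\pm\infty}e^{\bar\beta(t^2-s^2)/2}\phi(q,s)\,\dd s .
\]
In the second formula both signs give the same function, since $(\phi,f)=0$; to estimate it, we use the sign of $t$. Then both exponentials have modulus at most $1$. The region $|s|\geq|t|/2$ contributes $\OO(|t|^{-\infty})$ by the decay of $\phi$. The region $|s|<|t|/2$ occurs only in the first integral, where the exponential is at most $e^{-3b_0t^2/8}$. Derivatives in $q$ only bring polynomial factors, and derivatives in $t$ are given by the equations. The parity is read off the formulas.
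\end{proof}

\subsection{Proof of \eqref{eq.inter}}

We first compute a few Gaussian averages $\langle X\rangle=(Xf,f)/B$. From $\langle t^2\rangle=1/(2B)$ we get, for $j=1,2$,
\begin{equation}\label{eq.berry}
\langle\partial_j\rangle=\frac{\partial_jB}{2B}+i\Big(\partial_j\theta-\frac{\partial_j\alpha}{4B}\Big).
\end{equation}
The components of $\dd\varphi(q)^{-1}Y$ are quantized by the symmetric operators $Z_1=(i\partial_t-\alpha t)/B$ and $Z_2=t$. They satisfy $Z_1+iZ_2=ia/B$. Thus $Z_1f=-itf$, and
\begin{equation}\label{eq.moments}
\tfrac12\langle Z_jZ_\ell+Z_\ell Z_j\rangle=\frac{\delta_{j\ell}}{2B}.
\end{equation}
The chain rule for $p=\mathring p\circ\varphi$ gives
\begin{gather*}
p^{(1)}=\nabla p\cdot Z=k_-a+k_+a^*,\qquad k_\pm=\mp\frac{i\,\partial_\pm p}{2B},\\
p^{(2)}=\frac12\sum_{j,\ell}\Big(\partial_j\partial_\ell p-\frac{\partial_1p}{B}\,\partial_j\partial_\ell A\Big)Z_jZ_\ell .
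\end{gather*}
Note that $k_+k_-$ is the fraction subtracted in \eqref{eq.mustar}. Since $\Delta A=\partial_1B+\partial_2\alpha$ and $\partial_1\alpha=\partial_2B$,
\begin{equation}\label{eq.p2}
\langle p^{(2)}\rangle=\frac{\Delta p}{4B}-\frac{\partial_1p\,\Delta A}{4B^2}=\frac14\dive\Big(\frac{\nabla p}B\Big)-\frac{\{p,\alpha\}}{4B}.
\end{equation}

We look for $g=f+\hbar g_1+\hbar^2g_2+\hbar^3g_3$, with $g_j\in\WW$ independent of $h$ and of the parity of $j$. By Lemmas \ref{lem.bounded} and \ref{lem.calculus}, \eqref{eq.inter} holds if the coefficients of $\hbar^0,\dots,\hbar^3$ agree in
\[
(a^*+i\hbar\partial_-)(a+i\hbar\partial_+)g=\Big(\hbar p^{(1)}+\hbar^2\big(p^{(2)}+\mu_\theta\big)+\hbar^3\big(p^{(3)}+\mu_\theta^{(1)}\big)\Big)g .
\]
At order $0$ this is $a^*af=0$. At order $1$ it reads $a^*(ag_1+i\partial_+f)=k_+a^*f$, and we take an odd solution of
\[
ag_1+i\partial_+f=k_+f .
\]
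With this choice, the equation at order $2$ becomes
\[
a^*(ag_2+i\partial_+g_1-k_+g_1)=\big(\mu_\theta+p^{(2)}+k_+k_--X\big)f,
\]
where
\[
X=i(\partial_-k_+)+ik_+\partial_-+ik_-\partial_+=\frac12\dive\Big(\frac{\nabla p}B\Big)+\frac{i\{p,B\}}{2B}-i\{p,\cdot\}.
\]
By \eqref{eq.berry},
\[
\langle X\rangle=\frac12\dive\Big(\frac{\nabla p}B\Big)+\{p,\theta\}-\frac{\{p,\alpha\}}{4B},
\]
so that $\langle X\rangle-\langle p^{(2)}\rangle-k_+k_-=\mu_\theta$ by \eqref{eq.p2}. The right-hand side at order $2$ is therefore orthogonal to $f$. It is also even, and two applications of Lemma \ref{lem.ode} provide an even $g_2$. At order $3$ the equation has the form $a^*ag_3=\phi$, where $\phi$ is determined by $f,g_1,g_2$ and is odd. Hence $(\phi,f)=0$, and Lemma \ref{lem.ode} provides $g_3$. This proves \eqref{eq.inter}, with $J=T_f+\OO(\hbar)$.

\subsection{Proof of \eqref{eq.isom}}

Write $T_f=\sum m_nU_n$ as in \eqref{eq.hermite}. By Parseval's identity, $\sum|m_n|^2=1$. Using \eqref{eq.commute} and Lemma \ref{lem.bounded}, we get
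\[
T_f^*T_f=\sum_{\ell,n}U_\ell^*\,\overline{m_\ell}\,m_nU_n=\sum_{\ell,n}U_\ell^*U_n(\overline{m_\ell}\,m_n)^w+\OO(\hbar)=\Id+\OO(\hbar).
\]
The errors can be summed because $m_n=\OO(n^{-\infty})$ in $S(1)$, while each Schwartz seminorm of $e_n$ grows polynomially in $n$.

\subsection{Proof of \eqref{eq.coercive}}

We may assume that $\psi\in C_0^\infty(\R^2)$, so that $\langle H\psi,\psi\rangle=\|\DD\psi\|^2$. We estimate the terms of $\|\psi\|^2=\sum\|U_n^*\psi\|^2$.

Fix $n$. By Lemma \ref{lem.ode}, $\sqrt Be_n=\rho_nf+a^*\phi_n$, with $\rho_n=B^{-1/2}(e_n,f)$ and $\phi_n\in\WW$. Lemma \ref{lem.calculus} turns this into $U_n=J\rho_n^w+\DD^*T_{\phi_n}+\OO(\hbar)$. Taking adjoints,
\begin{equation}\label{eq.low}
\|U_n^*\psi\|\leq\Lambda_n\big(\|J^*\psi\|+\|\DD\psi\|+\hbar\|\psi\|\big),
\end{equation}
with $\Lambda_n$ independent of $h$.

To control large $n$, recall that $(t-\partial_t)e_n=\sqrt{2n+2}\,e_{n+1}$. Since $t=(a+a^*)/(2B)$ and $\partial_t=a-\beta t$, we have $t-\partial_t=\eta_1a+\eta_2a^*$ with $\eta_1,\eta_2\in S(1)$. By \eqref{eq.left},
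\[
\sqrt{2n+2}\,U_{n+1}=\mathscr{C}U_n,\qquad\mathscr{C}=\eta_1\Big(\DD-\frac{i\hbar\,\partial_+B}{2B}\Big)+\eta_2\Big(\DD^*-\frac{i\hbar\,\partial_-B}{2B}\Big).
\]
Take adjoints and sum over $n$. As $\|\DD^*\psi\|^2=\|\DD\psi\|^2+2\langle B\psi,\psi\rangle$, we find
\begin{equation}\label{eq.high}
\sum_n2n\|U_n^*\psi\|^2=\|\mathscr{C}^*\psi\|^2\leq M\big(\|\DD\psi\|^2+\|\psi\|^2\big),
\end{equation}
for an integer $M$ independent of $h$. Therefore
\[
\|\psi\|^2\leq\sum_{n<M}\|U_n^*\psi\|^2+\tfrac12\big(\|\DD\psi\|^2+\|\psi\|^2\big).
\]
Inserting \eqref{eq.low} in the finite sum gives \eqref{eq.coercive} for small $h$. Proposition \ref{prop.J} is proved.

\section{Spectral reduction}\label{sec.4}

We now prove Theorem \ref{thm.main}. Write $P=\Peff$ and $R=LJ-JP$. All the estimates below are uniform in $z\in D(\mu_0,C'h)$. Since $((p-\mu_0)r)^w=r^w(P-z)+\OO(h)$, formulas \eqref{eq.mu1} and \eqref{eq.inter} give
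\begin{equation}\label{eq.R}
R=-hJr^w(P-z)+\OO(h^2).
\end{equation}

\subsection{$L$ is almost triangular}

By \eqref{eq.isom}, $K=(J^*J)^{-1}J^*$ is an $\OO(1)$ left inverse of $J$. The orthogonal projections onto $\Ran\,J$ and $\ker J^*$ are $\Pi=JK$ and $\Pi^\perp=\Id-\Pi$. Recall that $\Ran\,J\subset\Dom\,H$ and $HJ=\OO(1)$. Hence both projections preserve $\Dom\,H$ and, by duality, $KH$ and $KL$ extend to $\OO(1)$ operators.

Removing from $H$ its bounded symmetric off-diagonal part $\Pi^\perp H\Pi+\Pi H\Pi^\perp$ leaves a selfadjoint block diagonal operator. So $\Pi^\perp H$ is selfadjoint in $\ker J^*$, with domain $\ker J^*\cap\Dom\,H$. By \eqref{eq.coercive}, it is bounded below by a constant $\gamma>0$ independent of $h$. Let $L^\perp=\Pi^\perp(H+p)$ on the same domain. Assumption \ref{ass.3} gives
\[
\Re\big(\omega\langle(L^\perp-z)\psi,\psi\rangle\big)\geq\big(u\gamma-|\omega|C'h\big)\|\psi\|^2 .
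\]
The adjoint of $\omega(L^\perp-z)$ has the same domain and obeys the same bound. For small $h$, the operator $L^\perp-z$ is thus invertible, and $(L^\perp-z)^{-1}=\OO(1)$.

The isomorphism $(w,\psi)\mapsto Jw+\psi$ from $L^2(\R)\oplus\ker J^*$ onto $L^2(\R^2)$ has inverse $(K,\Pi^\perp)$. It conjugates $L$ to $\MM_1$, where, for $s\in\C$,
\[
\MM_s=\begin{pmatrix}P&KL\\0&L^\perp\end{pmatrix}+s\mathscr{E},\qquad\mathscr{E}=\begin{pmatrix}KR&0\\\Pi^\perp R&0\end{pmatrix}.
\]

\subsection{Locating the spectrum}

Let $z\in D(\mu_0,Ch)\setminus\bigcup_jD_j$. Since $\varepsilon=o(h)$ and $C<C'$, hypotheses (a) and (b) give $\|(P-z)^{-1}\|\leq C_0/\varepsilon$. The triangular operator $\MM_0-z$ is then invertible, and
\[
\mathscr{E}(\MM_0-z)^{-1}=\begin{pmatrix}K\\\Pi^\perp\end{pmatrix}R(P-z)^{-1}\begin{pmatrix}\Id&-KL(L^\perp-z)^{-1}\end{pmatrix}.
\]
By \eqref{eq.R}, its norm is $\OO(h+h^2/\varepsilon)$, hence at most $C_1h^2/\varepsilon$ for some constant $C_1$. A Neumann series shows that $(\MM_s-z)^{-1}$ exists, and is holomorphic in $s$, for
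\[
|s|<s_h:=\frac{\varepsilon}{2C_1h^2}.
\]
As $s_h\to\infty$, we can take $s=1$. The discs $D_j$ are disjoint by (a), and (i) is proved.

\subsection{Counting the eigenvalues}

Suppose that $\overline{D_j}\subset D(\mu_0,Ch)$. The previous step applies uniformly on $\partial D_j$. The Riesz projection
\[
\frac1{2i\pi}\int_{\partial D_j}(z-\MM_s)^{-1}\,\dd z
\]
is therefore holomorphic for $|s|<s_h$, and its rank is constant. At $s=0$ it is a triangular projection, whose diagonal blocks are the Riesz projection of $P$ at $\nu_j$ and $0$. Its rank is thus one. Consequently, the spectrum of $\MM_s$ in $D_j$ is a single algebraically simple eigenvalue $z_j(s)$, which is holomorphic in $s$ \cite[Chapter VII, \S1.3]{Kato}. We have $z_j(0)=\nu_j$ and $|z_j(s)-\nu_j|<\varepsilon$ for $|s|<s_h$. By the Schwarz lemma,
\[
|z_j(1)-\nu_j|\leq\varepsilon/s_h=2C_1h^2 .
\]
Setting $\lambda_j(h)=hz_j(1)$ proves (ii), and Theorem \ref{thm.main}.\qed

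\section{On the symbol of $\Peff$}\label{sec.5}

It remains to check that the symbol of \cite{MRV} is of the form \eqref{eq.mu1}. We recall its definition, after a Fourier transform which turns the variables $(x_1,\xi_1)$ of that paper into $Y=(-\tau,t)$. With the ringed functions evaluated at $\varphi(q)+\hbar Y$, let
\[
\sigma=i\tau+t\mathring\beta,\qquad\widehat H=|\sigma|^2+\mathring V+\tfrac h4|\partial_\xi\mathring\beta|^2 .
\]
This is the symbol in \cite[Proposition 2.1]{MRV}.\footnote{The term $(x_1+\mathring\alpha\xi_1)^2$ printed there should read $(x_1-\mathring\alpha\xi_1)^2$. Both the change of variables in its proof and the ground state in \cite[Section 3.3]{MRV} correspond to the minus sign.} Let $\mathsf P_j$ be the quantization, by $\Op_1^w$, of its Taylor coefficient of order $\hbar^j$. Then $\mathsf P_0=a^*a+p$. The normalized ground state chosen in \cite{MRV} becomes $f_0=f/\sqrt B$, with $\theta=\frac12\arctan(\alpha/B)$.

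Fix $z=\mu_0+\OO(h)$. Let $G_z$ be the inverse of $\mathsf P_0-z$ on $f_0^\perp$, extended by $G_zf_0=0$, and set
\[
\mathscr P_0=\begin{pmatrix}\mathsf P_0-z&f_0\\(\cdot,f_0)&0\end{pmatrix},\qquad\mathscr Q_0=\begin{pmatrix}G_z&f_0\\(\cdot,f_0)&z-p\end{pmatrix}.
\]
The subprincipal symbol given by the parametrix in \cite[Proposition 4.1]{MRV}, namely $-\mathscr Q_{2,\pm}$ in the notation used there, is $\mu'+\mu''$, where
\[
\mu'=\langle\mathsf P_2\rangle-\langle\mathsf P_1G_z\mathsf P_1\rangle,\qquad
\mu''=\frac1{2i}\big((\partial_\xi\mathscr Q_0\,\partial_x\mathscr P_0-\partial_x\mathscr Q_0\,\partial_\xi\mathscr P_0)\mathscr Q_0\big)_{22}.
\]
The formula printed in \cite[Section 5]{MRV} retains only $\mu'$. In that paper the symbols of $\mathsf P_1$ and $\mathsf P_2$ also carry cutoffs, equal to $1$ for $|Y|\lesssim h^{\delta-1/2}$, with $\delta<\frac12$. In $\mu'$ these operators or their adjoints act on the window $f_0$, so the cutoffs contribute $\OO(h^\infty)$ in $S(1)$ and we omit them.

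\begin{proposition}\label{prop.compare}
Write $\equiv$ for equality modulo $(p-z)S(1)$, with bounds uniform in $h$. Then
\[
\mu'\equiv\mu_\star+\frac{\{p,\alpha\}}{4B}+\frac{\{B,\alpha\}}{2B},\qquad
\mu''\equiv\{p,\theta\}-\frac{\{p,\alpha\}}{4B}-\frac{\{B,\alpha\}}{2B}.
\]
In particular, $\mu'+\mu''$ is of the form \eqref{eq.mu1}.
\end{proposition}

\begin{proof}
Consider the Moyal product $\bar\sigma\#\sigma$ in $(t,\tau)$, as a formal series in $\hbar$ with polynomial coefficients. Its term with one derivative on each factor is
\[
\Im(\partial_\tau\bar\sigma\,\partial_t\sigma)=-\mathring B-ht^2\{B,\alpha\}+\OO(\hbar^3),
\]
where the terms carrying a single factor $\hbar t$ cancel because $\partial_2B=\partial_1\alpha$. The higher terms add up to $\frac h4|\partial_\xi\beta|^2+\OO(\hbar^3)$. Hence $\widehat H=\bar\sigma\#\sigma+\mathring p+ht^2\{B,\alpha\}+\OO(\hbar^3)$. Writing $\Op_1^w\sigma=a+\hbar a_1+\hbar^2a_2+\cdots$, we obtain
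\begin{align*}
\mathsf P_1&=a^*(a_1+k_+)+(a_1^*+k_-)a,\\
\mathsf P_2&=a^*a_2+a_2^*a+a_1^*a_1+p^{(2)}+t^2\{B,\alpha\}.
\end{align*}
The window $\mathsf P_1f$ is a combination of $(a^*)^nf$, $n=1,3$, on which $G_z$ acts as $(2nB+p-z)^{-1}$. By Assumption \ref{ass.3}, this factor is bounded in $S(1)$, so it is $\equiv(2nB)^{-1}$. We may therefore replace $G_z$ by $G_p$. As $aG_pa^*=\Id$, we get
\[
\langle\mathsf P_1G_z\mathsf P_1\rangle\equiv\langle(a_1^*+k_-)(a_1+k_+)\rangle .
\]
Now $a_1$ is the symmetrized product of $Z_2$ and $\nabla\beta\cdot Z$, so $\langle a_1\rangle=\partial_2\beta/(2B)$ by \eqref{eq.moments}. Moreover $k_-\partial_2\beta+k_+\partial_2\bar\beta=-\{p,\alpha\}$. Thus
\[
\mu'\equiv\langle p^{(2)}\rangle-k_+k_-+\frac{\{B,\alpha\}}{2B}+\frac{\{p,\alpha\}}{2B},
\]
and \eqref{eq.p2} gives the first formula.

For the second one, let $\partial$ stand for $\partial_x$ or $\partial_\xi$. Differentiating $\mathsf P_0f_0=pf_0$ and $af_0=0$, and using \eqref{eq.berry}, we have
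\[
(\partial\mathsf P_0)f_0=(\partial p)f_0-a^*a\,\partial f_0,\qquad a\,\partial f_0=-(\partial\beta)tf_0,\qquad(f_0,\partial f_0)=-i\Big(\partial\theta-\frac{\partial\alpha}{4B}\Big).
\]
Multiplying the matrices, we deduce that
\begin{align*}
(\partial_\xi\mathscr Q_0\,\partial_x\mathscr P_0\,\mathscr Q_0)_{22}&\equiv\big((\partial_x\mathsf P_0)f_0,\partial_\xi f_0\big)-\partial_\xi p\,(f_0,\partial_xf_0)\\
&=i\{p,\theta\}-\frac{i\{p,\alpha\}}{4B}-\frac{\partial_x\beta\,\partial_\xi\bar\beta}{2B}.
\end{align*}
Subtract the same expression with $x$ and $\xi$ exchanged, and divide by $2i$. The formula follows, since $\Im(\partial_x\beta\,\partial_\xi\bar\beta)=\{B,\alpha\}$. The last claim holds because $p-z=p-\mu_0+\OO(h)$.
\end{proof}

\begin{remark}\label{rem.example}
The term $\mu''$ cannot be dropped. Choose $B>0$ with $B-1\in C_0^\infty(\R^2)$ and $B(0)=\partial_2B(0)=1$, and choose $V$ so that $p=|q|^2/(1+|q|^2)$. The three assumptions hold, with $q_0=0$ and $\mu_0=0$. Corollary \ref{cor.well} applies with $c_0=c_1=1$, so the lowest eigenvalue of $\Lh$ is $2h^2+o(h^2)$. On the other hand, $\{B,\alpha\}(0)=-1$, so for $z=0$ the real symbol $\mu'$ satisfies $\mu'(0)=\frac12$. By \eqref{eq.harmonic}, the operator $(p+h\mu')^w$ fulfils (a) and (b) for suitable $C<C'$, and yet it predicts $\frac32h^2+o(h^2)$. The applications in \cite[Section 1.3]{MRV} do not specify $c_1$, and this correction does not affect their statements.
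\end{remark}

\end{document}
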